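\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Optimal Online Selection of a Monotone Subsequence]
{Optimal Online Selection of a Monotone Subsequence: Local Limit Theorems and Sharp De-Poissonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the length of the increasing subsequence that the optimal online policy selects from $n$ independent observations with a common continuous distribution. Arlotto, Nguyen and Steele proved that $L_n$ is asymptotically normal. Its mean is currently known up to $O(1)$ and its variance up to $O(\log n)$. We reduce these errors to $O(n^{-1+\varepsilon})$ and $O(n^{-1/2+\varepsilon})$, and we replace the central limit theorem by local and global Edgeworth expansions that give its exact rate of convergence. We also find the asymptotics of $\P(L_n=j)$ for all $j$ of order $n^{1/2}$. The proofs compare the Bellman recursion with its Poisson counterpart, and they show that the total variation distance between the optimal lengths in the two problems is asymptotic to $3/(4\sqrt{\pi e n})$.

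\bigskip
\noindent{\sc Key Words.} Bellman equation, online selection, monotone subsequence, de-Poissonization, local limit theorem, Edgeworth expansion, large deviations.

\bigskip
\noindent{\sc Mathematics Subject Classification (2020).}
Primary: 60C05, 60G40, 90C40; Secondary: 60F05, 60F10, 60K05.
\end{abstract}

\maketitle

\section{Introduction}

Independent random variables $X_1,\ldots,X_n$ with a known continuous distribution $F$ are shown one at a time to a decision maker, who must keep or discard each of them on sight. The values that are kept must form an increasing sequence. Let $\pi_n^*$ be the policy that maximizes the expected number of values kept, write $L_n=L_n(\pi_n^*)$ for that number, and put
\[
\mu_n=\E[L_n],\qquad \sigma_n^2=\Var[L_n].
\]
The law of $L_n$ is the same for every $F$. Samuels and Steele \cite{SS} proved that $\mu_n\sim(2n)^{1/2}$. The main theorem of Arlotto, Nguyen and Steele \cite{ANS} states that
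\[
(2n)^{1/2}-O(\log n)\le\mu_n\le(2n)^{1/2},\qquad
\tfrac13\mu_n-O(1)\le\sigma_n^2\le\tfrac13\mu_n+O(\log n),
\]
and that
\begin{equation}\label{eq:ANS}
3^{1/2}(2n)^{-1/4}\{L_n-(2n)^{1/2}\}\Longrightarrow N(0,1).
\end{equation}
Seksenbayev \cite{Sek} sharpened the first estimate to $\mu_n=(2n)^{1/2}-\frac1{12}\log n+O(1)$. Recently Arlotto, Kuo and Xie \cite{AKX} extended \eqref{eq:ANS} to a class of knapsack problems and to a reoptimized heuristic. To our knowledge, these results leave open for fixed $n$ the convergence of the $O(1)$ term in the mean, the second term of the variance, the rate in \eqref{eq:ANS}, and the behavior of individual probabilities. Our main theorem settles these four questions. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\begin{theorem}[Moment and Edgeworth Expansions]\label{thm:main}
There are constants $c^*,c_1,c_2$ such that, for every continuous $F$ and every $\varepsilon>0$,
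\begin{align}
\mu_n&=\sqrt{2n}-\frac{\log n}{12}+c^*+\frac{\log n}{8\sqrt{2n}}+\frac{c_1}{\sqrt n}+O(n^{-1+\varepsilon}),\label{eq:mean}\\
\sigma_n^2&=\frac{\sqrt{2n}}3+\frac{\log n}{72}+c_2+O(n^{-1/2+\varepsilon}).\label{eq:var}
\end{align}
Moreover, with $x_j=(j-\mu_n)/\sigma_n$ and $\hat x_j=(j+\frac12-\mu_n)/\sigma_n$, uniformly over all integers $j$,
\begin{align}
\P(L_n=j)&=\frac{\varphi(x_j)}{\sigma_n}\Big\{1+\frac{x_j^3-3x_j}{24\,\sigma_n}\Big\}+O(n^{-3/4}),\label{eq:local}\\
\P(L_n\le j)&=\Phi(\hat x_j)+\frac{(1-\hat x_j^2)\varphi(\hat x_j)}{24\,\sigma_n}+O(n^{-1/2}).\label{eq:global}
\end{align}
\end{theorem}

For a random variable $\xi$, put $d_K(\xi)=\sup_x|\P(\xi\le x)-\Phi(x)|$.

\begin{corollary}[Exact Rates of Convergence]\label{cor:rate}
As $n\to\infty$,
\[
d_K\Big(\frac{3^{1/2}\{L_n-(2n)^{1/2}\}}{(2n)^{1/4}}\Big)\sim\frac{\log n}{4\sqrt{6\pi}\,(2n)^{1/4}},
\qquad
d_K\Big(\frac{L_n-\mu_n}{\sigma_n}\Big)\sim\frac{13}{8\sqrt{6\pi}\,(2n)^{1/4}}.
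\]
\end{corollary}

The method also reaches far outside the Gaussian range. For $\theta\in\R$, let $\lambda=\lambda(\theta)\in(-2,\infty)$ solve
\begin{equation}\label{eq:lambda}
2e^\theta\int_0^1e^{-\lambda y}\,dy=2+\lambda,
\end{equation}
and define three more functions of $\theta$ by
\begin{equation}\label{eq:nbg}
\nu=2e^\theta\int_0^1ye^{-\lambda y}\,dy,\qquad
\beta=\frac{2+e^{\theta-\lambda}-3\nu}{3(1+\nu)},\qquad
\gamma=-\frac{\lambda^2}{4\nu}.
\end{equation}
We check in Section \ref{se:poisson} that $\lambda''>0$ and that $\lambda'$ maps $\R$ onto $(0,\infty)$.

\begin{theorem}[Precise Large Deviations]\label{thm:LD}
There is a positive analytic function $A$ on $\R$ with the following property. Put $z=\sqrt{2n}$, let $j$ be an integer such that $j/z$ lies in a fixed compact subset of $(0,\infty)$, and define $\theta$ by $\lambda'(\theta)=j/z$. Then, uniformly in $j$,
\begin{equation}\label{eq:LD}
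\P(L_n=j)=\frac{A(\theta)e^{\gamma(\theta)}}{\sqrt{2\pi\lambda''(\theta)}}\;
z^{\beta(\theta)-1/2}\,e^{z\lambda(\theta)-j\theta}\,\{1+O(n^{-\eta})\},
\end{equation}
where $\eta>0$ depends only on the compact set.
\end{theorem}

These results are related to two other lines of work.

\subsection*{\sc First Connection: Expansions for the Offline Problem}

When the whole sample is visible in advance, the maximal length has a Tracy--Widom limit, by the theorem of Baik, Deift and Johansson \cite{BDJ}. Bornemann \cite{Bor} has developed asymptotic expansions around this limit by analytic de-Poissonization. Such arguments use the fact that the Poissonized law is a mixture of the laws for fixed $n$. As explained in \cite[Section 3]{ANS}, this fails for online selection, because a change in the horizon changes the optimal policy. Only a one-sided bound on the mean was de-Poissonized there.

\subsection*{\sc Second Connection: The Poisson Problem}

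Suppose that the observations arrive at the observed epochs of a rate one Poisson process on $[0,t]$, and let $\Lt_t$ be the number selected by the policy that is optimal in this setting. Bruss and Delbaen \cite{BD1,BD2} obtained moment bounds and a central limit theorem for $\Lt_t$. Gnedin and Seksenbayev \cite{GS} proved that, for a constant $c^*$,
\begin{equation}\label{eq:GS}
\E[\Lt_t]=\sqrt{2t}-\frac{\log t}{12}+c^*+\frac{\sqrt2}{144\sqrt t}+O(t^{-1}).
\end{equation}
They also obtained the Poisson analog of \eqref{eq:var}. We use \eqref{eq:GS} as an input. Its constant $c^*$ turns out to be the one in \eqref{eq:mean}, but the fourth term of \eqref{eq:mean} has no Poisson counterpart, and the two variances have different constant terms.

\begin{theorem}[Sharp De-Poissonization]\label{thm:depois}
There is a constant $c_3$ such that, for every $\varepsilon>0$,
\begin{align}
\E[L_n]-\E[\Lt_n]&=\frac{\log n}{8\sqrt{2n}}+\frac{c_3}{\sqrt n}+O(n^{-1+\varepsilon}),\label{eq:dmean}\\
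\Var[L_n]-\Var[\Lt_n]&=-\frac12+O(n^{-1/2+\varepsilon}),\label{eq:dvar}\\
\frac12\sum_j\big|\P(L_n=j)-\P(\Lt_n=j)\big|&\sim\frac{3}{4\sqrt{\pi e n}}.\label{eq:TV}
\end{align}
Furthermore, \eqref{eq:LD} holds for $\Lt_n$ when the factor $e^{\gamma(\theta)}$ is deleted.
\end{theorem}

\subsection*{\sc Organization of the Analysis}

We treat the Bellman recursion as a discretization of the Poisson optimality equation. The step size is the room left above the last selection. It equals one at the start, so the discretization error is not negligible, but it shrinks as selections are made.

Section \ref{se:structure} puts the two problems in common coordinates, and Section \ref{se:poisson} gives the estimates that we need for the Poisson problem. Section \ref{se:value} constructs barriers that quantify the shrinking of the step size, and uses them to locate the optimal thresholds. Sections \ref{se:mgf} and \ref{se:decay} estimate the generating function of $L_n$, and Section \ref{se:limit} inverts it.

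Several ingredients come from earlier work. The square root scale and the renewal description of the Poisson problem are taken from \cite{GS}. Comparison of value functions with test functions is the method of \cite{Sek} and \cite{GS}. The passage from generating functions to limit theorems follows classical lines \cite{Pet,FMN}. The new ingredients are the first-order corrections to the Poisson quantities and the barriers that control the remaining error.

\section{Structure of the Two Selection Problems}\label{se:structure}

Take $F$ uniform on $[0,1]$. We say that the state is $(k,a)$ when $k$ observations remain and the last selection is $1-a$, and we call $a\in(0,1]$ the \emph{room}. The initial state is $(n,1)$. Let $V_k(a)$, $W_k(a)$ and $M_k(a;\theta)$ be the mean, the variance and the moment generating function of the number of selections that the optimal policy makes from $(k,a)$.

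A selection multiplies the room by a factor $s\in[0,1]$, and the next observation offers a factor in the set $S$ with probability $a|S|$. Define
\begin{align*}
P_S^\theta f(a)&=f(a)+a\int_S\{e^\theta f(as)-f(a)\}\,ds,\\
Tf(a)&=f(a)+a\int_0^1\{1+f(as)-f(a)\}_+\,ds=\max_S\{a|S|+P_S^0f(a)\}.
\end{align*}
The operator $T$ is monotone, $P_S^\theta$ is positive for real $\theta$, and $|P_S^\theta f|\le P_S^{\operatorname{Re}\theta}|f|$ for complex $\theta$.

The Bellman recursion \cite[Section 2]{ANS} reads $V_0=0$, $V_{k+1}=TV_k$. Each $V_k$ is non-decreasing, and in state $(k+1,a)$ the optimal policy accepts the factors in the interval
\[
S_k(a)=\{s:\Delta_k\ge0\},\qquad\text{where }\Delta_k=1+V_k(as)-V_k(a).
\]
Write $P_k^\theta$ for the operator that uses $S=S_k(a)$ at $a$. Conditioning on the next observation gives
\begin{align}
M_{k+1}&=P_k^\theta M_k,\label{eq:Mrec}\\
W_{k+1}&=P_k^0W_k+a\int_{S_k(a)}\Delta_k^2\,ds-\Big(a\int_{S_k(a)}\Delta_k\,ds\Big)^2,\label{eq:Wrec}
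\end{align}
with $M_0=1$ and $W_0=0$.

\subsection*{\sc The Poisson Equations}

Let $\bar u(t)$, $\bar w(t)$ and $\bar M(t;\theta)$ be the mean, the variance and the moment generating function of $\Lt_t$. The last is entire in $\theta$, since $\Lt_t$ is bounded by a Poisson variable. The optimality equation \cite{BD1,GS} is
\begin{equation}\label{eq:ubar}
\bar u'(t)=\int_0^1\Delta_+\,ds,\qquad \bar u(0)=0,\qquad\text{where }\Delta=1+\bar u(ts)-\bar u(t).
\end{equation}
With horizon $t$, the optimal policy accepts the factors in $S(t)=\{s:\Delta\ge0\}$, and acceptance of $s$ leaves a copy of the problem with horizon $ts$. Hence
\begin{equation}\label{eq:Mbar}
\bar M'(t)=\int_{S(t)}\{e^\theta\bar M(ts)-\bar M(t)\}\,ds,\qquad\bar M(0)=1.
\end{equation}
We will approximate $V_k(a)$ by $\bar u(ka)+a\,q(ka)$, where the \emph{corrector} $q$ solves
\begin{equation}\label{eq:q}
q'(t)=\int_{S(t)}\{s\,q(ts)-q(t)\}\,ds-\tfrac12\bar u''(t),\qquad q(0)=0.
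\end{equation}

\begin{lemma}[Regularity on Bounded Intervals]\label{lm:bounded}
Equation \eqref{eq:q} has a unique $C^1$ solution. On each interval $[0,t_0]$ the functions $\bar u''$, $q'$ and $\bar M'$ are Lipschitz, uniformly for bounded $\theta$, and there is a constant $C$ such that
\begin{equation}\label{eq:transversal}
|\{s:|\Delta|\le x\}|\le Cx\qquad\text{for all }x>0\text{ and }t\le t_0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ubar}, $\bar u'$ is continuous and $0<\bar u'\le1$. For $t\le\frac12$ we have $\Delta\ge\frac12$, while for $\frac12\le t\le t_0$ the derivative $\partial_s\Delta=t\bar u'(ts)$ is bounded away from zero. This gives \eqref{eq:transversal}.

The left endpoint of $S(t)$ is $0$ when $\bar u(t)\le1$ and is $\bar u^{-1}(\bar u(t)-1)/t$ otherwise, so it is locally Lipschitz. Differentiation of \eqref{eq:ubar} gives
\[
\bar u''(t)=\int_{S(t)}\{s\bar u'(ts)-\bar u'(t)\}\,ds.
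\]
This formula shows first that $\bar u''$ is continuous and then that it is locally Lipschitz. Picard iteration solves the linear equation \eqref{eq:q} uniquely, and the right sides of \eqref{eq:Mbar} and \eqref{eq:q} are then locally Lipschitz.
\end{proof}

\subsection*{\sc The Size Variable}

With a state $(k,a)$ we always associate the quantities
\[
t=ka,\qquad z=\sqrt{2t},\qquad z_+=\sqrt{2(t+a)},\qquad \delta=a/z.
\]
We call $z$ the \emph{size} of $(k,a)$, so that $z_+$ is the size of $(k+1,a)$. If $s=(1-y/z)^2$ with $0\le y\le z$, then $(k,as)$ has size $z-y$. We pass freely between $s$ and $y$ by means of
\[
a\,ds=\delta\,m_z(dy),\qquad\text{where }m_z(dy)=2(1-y/z)\,dy.
\]
For large $z$ and $0\le y\le2$ we have
\begin{equation}\label{eq:coords}
\delta\le1/z,\qquad z_+=z+\delta+O(\delta^2/z),\qquad as-a=-2\delta y+O(\delta/z).
\end{equation}
Here and below, implied constants and the meaning of ``large $z$'' are uniform in $k$ and $a$, and in $\theta$ over the compact set under discussion. The positive constants $c$ and $C$ may change from line to line.

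Put $u(z)=\bar u(t)$, $w(z)=\bar w(t)$, $M(z;\theta)=\bar M(t;\theta)$ and $g(z)=z\,q(t)$. Primes on these four functions denote derivatives in $z$. In the variable $y$ we have $\Delta=1+u(z-y)-u(z)$, the set $S(t)$ is an interval $[0,h]$ with $h=h(z)$, and
\begin{equation}\label{eq:zeqs}
u'(z)=\int_0^h\Delta\,m_z(dy),\qquad
M'(z)=\int_0^h\{e^\theta M(z-y)-M(z)\}\,m_z(dy).
\end{equation}

\begin{lemma}[Regularity for Large Sizes]\label{lm:large}
As $z\to\infty$,
\[
h=1+\frac1{6z}+O(z^{-2}),\qquad u'=1-\frac1{6z}+O(z^{-2}),\qquad |h'|+|u''|+|u'''|=O(z^{-2}).
\]
For large $z$ we have $\partial_y\Delta\le-\frac12$ on $[0,2]$ and $\Delta\le-\frac12$ on $[2,z]$.
\end{lemma}

\begin{proof}
By \eqref{eq:GS}, $\Delta=1-y+y/(6z)+O(z^{-2})$ for $0\le y\le2$. Since $\Delta$ decreases in $y$, this gives the estimate for $h$, and \eqref{eq:zeqs} then gives the estimate for $u'$. The bounds on $\Delta$ and $\partial_y\Delta=-u'(z-y)$ follow.

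From $u(z)-u(z-h)=1$ we get $h'=1-u'(z)/u'(z-h)=O(z^{-2})$. Finally,
\[
u''(z)=\int_0^h\{u'(z-y)-u'(z)\}\,m_z(dy)+\frac2{z^2}\int_0^hy\Delta\,dy=O(z^{-2}),
\]
and differentiating this identity gives $u'''=O(z^{-2})$.
\end{proof}

\section{Inferences from the Poisson Model}\label{se:poisson}

Let $H$ be the sum of an exponential variable with mean $\frac12$ and an independent uniform variable on $[0,1]$. Up to scale, this is the renewal step of \cite{GS}. Equation \eqref{eq:lambda} says that $\theta=-\log\E[e^{-\lambda H}]$. The right side is an analytic bijection from $(-2,\infty)$ to $\R$. Its second derivative is negative, and its first derivative decreases from $\infty$ to $0$. Hence $\lambda''>0$ and $\lambda'(\R)=(0,\infty)$, and $\lambda,\nu,\beta,\gamma$ extend analytically to a neighborhood of $\R$.

Near zero, $\theta=\lambda-\lambda^2/6+\lambda^3/24+O(\lambda^4)$ and $\nu=1+\lambda/3-\lambda^2/12+O(\lambda^3)$. Therefore
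\begin{equation}\label{eq:taylor}
\lambda=\theta+\frac{\theta^2}6+\frac{\theta^3}{72}+O(\theta^4),\quad
\beta=-\frac\theta6+\frac{\theta^2}{72}+O(\theta^3),\quad
\gamma=-\frac{\theta^2}4+O(\theta^3).
\end{equation}

The definitions of $\lambda$ and $\beta$ are designed to give
\begin{equation}\label{eq:key}
\int_0^h\{e^{\theta-\lambda y}(1-y/z)^\beta-1\}\,m_z(dy)=\lambda+\frac\beta z+O(z^{-2}).
\end{equation}
Indeed, the constant term on the left is $\lambda$ by \eqref{eq:lambda}. By Lemma \ref{lm:large}, the coefficient of $1/z$ is $1-(\beta+1)\nu+\frac13(e^{\theta-\lambda}-1)$, and this equals $\beta$ by \eqref{eq:nbg}.

\subsection*{\sc A Renewal Estimate}

Equations like the one in the next lemma are treated by coupling in \cite{GS}. We need complex kernels, so we use the Paley--Wiener theorem instead \cite[Chapter 2, Theorem 4.1]{GLS}. It states that if $K\in L^1(0,\infty)$ and $1+\int_0^\infty e^{-\zeta x}K(x)\,dx\ne0$ whenever $\operatorname{Re}\zeta\ge0$, then there is an $R\in L^1(0,\infty)$ with $R+K*R=K$.

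\begin{lemma}[Perturbed Renewal Equations]\label{lm:renewal}
Let $\kappa\ge0$ be a non-zero element of $L^1[0,2]$. There is an $\eta_0>0$ with the following property. Let $0<r\le1$, and suppose that a complex function $f\in C^1(0,\infty)$ satisfies, for large $z$,
\[
\Big|f'(z)-\int_0^2\{f(z-y)-f(z)\}\kappa_z(y)\,dy\Big|\le Bz^{-2}|f(z)|+Bz^{-1-r},
\]
where the complex kernels $\kappa_z$ satisfy $\|\kappa_z-\kappa\|_1\le\eta_0$. Then $f'(z)=O(z^{-1-r})$. The estimate is uniform over families for which the hypotheses hold uniformly and $f,f'$ are uniformly bounded on compact intervals.
\end{lemma}

\begin{proof}
Let $K(x)=\int_x^2\kappa(y)\,dy$ for $0\le x\le2$, and let $K=0$ elsewhere. Then
\[
1+\int_0^2e^{-\zeta x}K(x)\,dx=\frac1\zeta\Big\{\zeta+\int_0^2(1-e^{-\zeta y})\kappa(y)\,dy\Big\}.
\]
The left side is positive at $\zeta=0$. At every other point with $\operatorname{Re}\zeta\ge0$, the expression in braces has positive real part. The left side also tends to $1$ as $|\zeta|\to\infty$ in $\operatorname{Re}\zeta\ge-1$, so it has no zeros in some half-plane $\operatorname{Re}\zeta\ge-c$. The Paley--Wiener theorem, applied to $e^{cx}K(x)$, gives an $R$ with $R+K*R=K$ and
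\[
C_0=1+\int_0^\infty(1+x)^2|R(x)|\,dx<\infty.
\]

Fix a large $Z$, and put $d=f'\1_{[Z,\infty)}$ and $\Gamma=d+K*d$, so that $d=\Gamma-R*\Gamma$. For $Z'>Z$, let $\|d\|=\sup_{Z\le z\le Z'}z^{1+r}|d(z)|$. Since $z/(z-x)\le1+x$ when $z-x\ge1$, we have $\|d\|\le C_0\|\Gamma\|$.

The function $\Gamma$ is bounded on $[Z,Z+2]$. For $z\ge Z+2$ we write $f(z-y)-f(z)=-\int_0^yd(z-x)\,dx$ in the hypothesis and obtain
\[
|\Gamma(z)|\le\eta_0\int_0^2|d(z-x)|\,dx+Bz^{-2}|f(z)|+Bz^{-1-r}.
\]
Also $|f(z)|\le|f(Z)|+\|d\|Z^{-r}/r$ on $[Z,Z']$. Consequently
\[
\|d\|\le C_0\{C_Z+(9\eta_0+BZ^{-r}/r)\|d\|\},
\]
where $C_Z$ does not depend on $Z'$. Take $\eta_0=1/(36C_0)$, and take $Z$ so large that $C_0BZ^{-r}/r\le\frac14$. Then $\|d\|\le2C_0C_Z$ for every $Z'$.
\end{proof}

\begin{proposition}[Asymptotics of the Corrector]\label{pr:corrector}
There is a constant $c_g$ such that, for every $0<r<1$,
\[
g(z)=\tfrac14\log z+c_g+O(z^{-r})\quad\text{and}\quad g'(z)=O(1/z).
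\]
Moreover, $|\bar u'''(t)|+|q''(t)|=O(t^{-2})$ as $t\to\infty$.
\end{proposition}

\begin{proof}
We have $\bar u''=(u''-u'/z)/z^2$ and $q'=(g'-g/z)/z^2$, so \eqref{eq:q} becomes
\begin{equation}\label{eq:g}
g'(z)=\int_0^h\{g(z-y)-g(z)\}\Big(1-\frac yz\Big)m_z(dy)+b(z)g(z)+\frac{u'(z)}{2z}-\frac{u''(z)}2,
\end{equation}
where $b(z)=z^{-1}\{1-\int_0^hy\,m_z(dy)\}=O(z^{-2})$. The last two terms sum to $1/(2z)+O(z^{-2})$. If $g$ is replaced by $\frac14\log z$, the left side is $1/(4z)$ and the integral is $-1/(4z)+O(z^{-2})$, so \eqref{eq:g} holds up to $O(z^{-2}\log z)$. Thus Lemma \ref{lm:renewal} applies to $f=g-\frac14\log z$ with $\kappa=2\cdot\1_{[0,1]}$, and the first two assertions follow.

Differentiating \eqref{eq:g} and using Lemma \ref{lm:large}, we get $g''=O(1/z)$. Hence
\[
q''=\frac{g''}{z^3}-\frac{3g'}{z^4}+\frac{3g}{z^5}=O(z^{-4}),\qquad
\bar u'''=\frac{u'''}{z^3}-\frac{3u''}{z^4}+\frac{3u'}{z^5}=O(z^{-5}).\qedhere
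\]
\end{proof}

\subsection*{\sc The Poisson Generating Function}

Put $\EE=\EE(z;\theta)=e^{\lambda(\theta)z}z^{\beta(\theta)}$.

\begin{proposition}[Asymptotics of the Poisson Generating Function]\label{pr:poissonmgf}
There is a function $A$, analytic near $\R$ and positive on $\R$, such that
\[
M=\EE\{A+O(1/z)\},\qquad M'=\lambda M+O(|\EE|/z),\qquad M''=\lambda^2M+O(|\EE|/z),
\]
uniformly for $\theta$ in a complex neighborhood of any compact real interval.
\end{proposition}

\begin{proof}
By \eqref{eq:zeqs} and \eqref{eq:key}, the function $f=M/\EE$ satisfies
\begin{equation}\label{eq:f}
f'(z)=\int_0^h\{f(z-y)-f(z)\}e^{\theta-\lambda y}(1-y/z)^\beta m_z(dy)+b(z)f(z),
\end{equation}
now with another coefficient $b(z)=O(z^{-2})$. For $\theta$ near a real $\theta_0$ and large $z$, the kernel is close in $L^1$ to $2e^{\theta_0-\lambda(\theta_0)y}\1_{[0,1]}(y)$. Lemma \ref{lm:renewal} with $r=1$ gives $f'=O(z^{-2})$ uniformly near $\theta_0$. So $f=A+O(1/z)$ with $A$ analytic, and the estimate for $M'$ follows too. Differentiation of \eqref{eq:zeqs} gives
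\[
M''=\int_0^h\{e^\theta M'(z-y)-M'(z)\}\,m_z(dy)+O(|\EE|z^{-2})=\lambda M'+O(|\EE|/z).
\]

It remains to prove that $A(\theta)>0$ for real $\theta$. In this case $f>0$. Let $\psi(z)=c(1+z^{-1/2})$. Choose $Z$ so that $\psi'<-|b|\psi$ on $[Z,\infty)$, and then choose $c>0$ so that $f>\psi$ on $[Z-2,Z]$. At a first point $z>Z$ with $f(z)=\psi(z)$, the integral in \eqref{eq:f} would be non-negative, because $\psi$ decreases. This would give $f'(z)\ge b(z)\psi(z)>\psi'(z)$, which is impossible at a first crossing. Thus $A(\theta)\ge c$.
\end{proof}

For large $z$, the function $\log M$ is therefore analytic in a fixed disc about $\theta=0$, and $w=\partial_\theta^2\log M|_{\theta=0}$. Apply Cauchy's formula to $\log M$, to $M'/M$ and to $M''/M-(M'/M)^2$. With \eqref{eq:taylor} we get
\begin{equation}\label{eq:w}
w=\frac z3+\frac{\log z}{36}+c_w+O(1/z),\qquad w'=\frac13+O(1/z),\qquad w''=O(1/z)
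\end{equation}
for a constant $c_w$. The first relation agrees with the variance expansion in \cite{GS}. If we divide the second equation of \eqref{eq:zeqs} by $M(z)$ and differentiate twice at $\theta=0$, we also get
\begin{equation}\label{eq:weq}
w'(z)=\int_0^h\{w(z-y)-w(z)+\Delta^2\}\,m_z(dy).
\end{equation}

\section{Barriers and the Value Functions}\label{se:value}

Errors made at small sizes matter little at large sizes, because the room is typically small by the time the size is small. The next lemma expresses this as a one-step inequality.

\begin{lemma}[Barrier Inequality]\label{lm:barrier}
Let $J$ be a compact real interval, let $p\in\{1,2\}$, and let $0<r<\min_J2p\nu/(1+\nu)$. For $\theta\in J$ put
\[
\Psi_k(a)=a^pe^{\gamma a}z^{-r}\EE(z;\theta).
\]
Fix a function $\omega(z)=o(1/z)$; when $J=\{0\}$, it is enough that $\omega(z)=o(1)$. There is a $c>0$ such that, for large $z$,
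\[
\Psi_{k+1}(a)-P_S^\theta\Psi_k(a)\ge c\,\delta z^{-1}\Psi_k(a)
\]
whenever $[0,h-\omega(z)]\subseteq S\subseteq[0,h+\omega(z)]$ in the variable $y$.
\end{lemma}

\begin{proof}
By \eqref{eq:coords}, for $0\le y\le2$,
\begin{align*}
\frac{\Psi_{k+1}(a)}{\Psi_k(a)}&=1+\delta\Big\{\lambda+\frac{\beta-r}z+\frac{\lambda^2\delta}2+O(z^{-2})\Big\},\\
\frac{\Psi_k(as)}{\Psi_k(a)}&=e^{-\lambda y}\Big(1-\frac yz\Big)^{\beta}\Big\{1-\frac{(2p-r)y}z-2\gamma\delta y+O(z^{-2})\Big\}.
\end{align*}
Replacing $S$ by $[0,h]$ changes $P_S^\theta\Psi_k/\Psi_k$ by $O(\delta\omega)$. When $\theta=0$ the integrand is $O(1/z)$, so the change is only $O(\delta\omega/z)$. In either case it is $o(\delta/z)$, and \eqref{eq:key} gives
\[
\frac{P_S^\theta\Psi_k(a)}{\Psi_k(a)}=1+\delta\Big\{\lambda+\frac\beta z-\frac{(2p-r)\nu}z-2\gamma\nu\delta+o(1/z)\Big\}.
\]
Since $-2\gamma\nu=\lambda^2/2$, subtraction leaves $\delta z^{-1}\{2p\nu-r(1+\nu)+o(1)\}$.
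\end{proof}

\begin{proposition}[Approximation of the Value Functions]\label{pr:value}
Let $G_k(a)=\bar u(ka)+a\,q(ka)$. For every $1<r<2$ there is a constant $C$ such that, in all states,
\[
|V_k(a)-G_k(a)|\le Ca^2(1+z)^{-r}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the one-step error.} We first show that
\begin{equation}\label{eq:onestep}
|G_{k+1}(a)-TG_k(a)|\le Ca^3(1+t)^{-2}.
\end{equation}
Put $Y=s\,q(ts)-q(t)$, so that $1+G_k(as)-G_k(a)=\Delta+aY$. By Taylor's formula, Lemma \ref{lm:bounded} and Proposition \ref{pr:corrector},
\[
G_{k+1}(a)-G_k(a)=a\bar u'(t)+a^2\{\tfrac12\bar u''(t)+q'(t)\}+O(a^3(1+t)^{-2}).
\]
By \eqref{eq:ubar} and \eqref{eq:q}, the main terms equal $a\int_{S(t)}(\Delta+aY)\,ds$. On the other hand, $TG_k(a)-G_k(a)=a\int_0^1(\Delta+aY)_+\,ds$. These two expressions differ by at most
\begin{equation}\label{eq:defect}
a^2\int_0^1|Y|\,\1(|\Delta|\le a|Y|)\,ds.
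\end{equation}
For bounded $t$ this is $O(a^3)$, by \eqref{eq:transversal}. For large $z$ we use the formula $Y=\{(1-y/z)g(z-y)-g(z)\}/z$, which gives
\begin{equation}\label{eq:Y}
Y=O(z^{-1}\log z)\ \text{ for }0\le y\le z,\qquad Y=O(z^{-2}\log z)\ \text{ for }0\le y\le2.
\end{equation}
By Lemma \ref{lm:large}, the indicator in \eqref{eq:defect} confines $y$ to a subinterval of $[0,2]$ of length $O(az^{-2}\log z)$. Since $ds=m_z(dy)/z$, the quantity \eqref{eq:defect} is $O(a^3z^{-5}\log^2z)$. This proves \eqref{eq:onestep}.

\emph{Step 2: a uniform bound.} Let $e_k(a)=\sup_{b\le a}|V_k(b)-G_k(b)|$, so that $e_0=0$. The operator $T$ is monotone and commutes with the addition of constants, and $Tf(a)$ involves $f$ only on $(0,a]$. Since $a^3(1+ka)^{-2}$ increases with $a$, \eqref{eq:onestep} gives $e_{k+1}(a)\le e_k(a)+Ca^3(1+ka)^{-2}$. Summing over $k$, we find a constant $C_1>0$ with
\begin{equation}\label{eq:uniform}
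|V_k(a)-G_k(a)|\le C_1a^2\qquad\text{in all states.}
\end{equation}

\emph{Step 3: decay in $z$.} Let $\Psi_k(a)=a^2z^{-r}$, which is the barrier for $J=\{0\}$ and $p=2$. For a large $Z$ to be chosen, put $B=C_1(Z+2)^r$. When $z\ge Z$ we have $B\Psi_k(a)\le4C_1$, and we always have $\Psi_k(as)=(1-y/z)^{4-r}\Psi_k(a)$.

Let $f$ be either $G_k$ or $G_k+B\Psi_k$, and let $z\ge Z$. By \eqref{eq:Y}, the quantity $1+f(as)-f(a)$ is at most $\Delta+O(z^{-1}\log z)$ for all $y$, and it equals $\Delta+O(1/z)$ for $y\le2$. The constants here do not depend on $Z$. By Lemma \ref{lm:large}, the set $S$ on which this quantity is non-negative satisfies the hypothesis of Lemma \ref{lm:barrier} with $\omega(z)=C/z$, and this set attains the maximum in $Tf(a)$. Now $\delta z^{-1}\Psi_k=a^3z^{-2-r}$, whereas the error in \eqref{eq:onestep} is $O(a^3z^{-4})$. We can therefore fix $Z$ so that, for $z\ge Z$ and for both sets $S$,
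\begin{equation}\label{eq:absorb}
|G_{k+1}(a)-TG_k(a)|+BP_S^0\Psi_k(a)\le B\Psi_{k+1}(a).
\end{equation}

We prove by induction on $k\ge1$ that $|V_k-G_k|\le B\Psi_k$. In states of size at most $Z+2$, which include all those with $k=1$, this follows from \eqref{eq:uniform}. If $(k+1,a)$ has size greater than $Z+2$, then $z\ge Z$. With $S$ the maximizing set for $G_k+B\Psi_k$, we have at $a$
\[
V_{k+1}\le T(G_k+B\Psi_k)\le TG_k+BP_S^0\Psi_k\le G_{k+1}+B\Psi_{k+1},
\]
by \eqref{eq:absorb}. With $S$ the maximizing set for $G_k$, we similarly have
\[
V_{k+1}\ge T(G_k-B\Psi_k)\ge TG_k-BP_S^0\Psi_k\ge G_{k+1}-B\Psi_{k+1}.
\]
This completes the induction. Together with \eqref{eq:uniform}, it proves the proposition.
\end{proof}

In the initial state we obtain $\mu_n=\bar u(n)+g(z)/z+O(z^{-r})$ for all $r<2$, where $z=\sqrt{2n}$. Proposition \ref{pr:corrector} now gives \eqref{eq:dmean}, and \eqref{eq:GS} gives \eqref{eq:mean}. We can also locate the optimal thresholds.

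\begin{corollary}[Approximation of the Thresholds]\label{cor:window}
For bounded $t$, the symmetric difference of $S_k(a)$ and $S(t)$ has measure $O(a)$ in the variable $s$. For large $z$, the set $S_k(a)$ is an interval $[0,h_k(a)]$ in the variable $y$, and for every $0<r<1$,
\[
h_k(a)=h(z)+O(az^{-1-r}),\qquad \sup_{0\le y\le2}|\Delta_k-\Delta|=O(az^{-1-r}).
\]
\end{corollary}

\begin{proof}
For bounded $t$, Proposition \ref{pr:value} gives $\Delta_k=\Delta+O(a)$, and we apply \eqref{eq:transversal}. For large $z$ and $y\le2$, it gives $\Delta_k=\Delta+aY+O(a^2z^{-1-r})$. Now use \eqref{eq:Y}, Lemma \ref{lm:large} and the monotonicity of $\Delta_k$ in $y$.
\end{proof}

Thus Lemma \ref{lm:barrier} applies to the optimal policy for every real $\theta$. We use it in the following form.

\begin{corollary}[Propagation of Errors]\label{cor:propagate}
Let $J$, $r$ and $\Psi$ be as in Lemma \ref{lm:barrier} with $p=1$, and let $\theta\in J$. Suppose that $D_k(a)\ge0$ is $O(a)$ on every bounded range of sizes, and that for large $z$
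\[
D_{k+1}(a)\le P_k^\theta D_k(a)+O\big(\delta az^{-1-r}\EE(z;\theta)\big).
\]
Then $D_k(a)=O(az^{-r}\EE(z;\theta))$ for $z\ge1$. The conclusion is uniform over families for which the hypotheses are uniform.
\end{corollary}

\begin{proof}
The error term is at most $C\delta z^{-1}\Psi_k$. Choose $Z\ge3$ so that the hypothesis, the barrier inequality for $P_k^\theta$, and the bound $h_k(a)\le2$ all hold for $z\ge Z$. Choose $B\ge C/c$ so that $D_k\le B\Psi_k$ for $1\le z\le Z+2$. If $z_+>Z+2$, then $z\ge Z$, and $P_k^\theta D_k(a)$ involves only states of size at least $1$. Induction on $k$ gives $D_{k+1}\le BP_k^\theta\Psi_k+C\delta z^{-1}\Psi_k\le B\Psi_{k+1}$.
\end{proof}

\section{De-Poissonization of the Generating Function and the Variance}\label{se:mgf}

\begin{proposition}[Comparison of Generating Functions]\label{pr:mgf}
Let $J$ be a compact real interval, and let $0<r<\min\{1,\min_J2\nu/(1+\nu)\}$. There are $\tau_0>0$ and $C$ such that, for $\zeta=\theta+i\tau$ with $\theta\in J$ and $|\tau|\le\tau_0$, and for all states with $z\ge1$,
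\[
|M_k(a;\zeta)-e^{\gamma(\zeta)a}M(z;\zeta)|\le C|\zeta|\,a\,z^{-r}\EE(z;\theta).
\]
\end{proposition}

\begin{proof}
Let $\zeta$ range over a small complex neighborhood of $J$, and put $N_k(a)=e^{\gamma a}M(z)$. Unless another argument is shown, all functions are evaluated at $\zeta$.

First consider bounded $t$. Lemma \ref{lm:bounded}, equation \eqref{eq:Mbar} and Corollary \ref{cor:window} give
\[
\bar M(t+a)=\bar M(t)+a\int_{S_k(a)}\{e^\zeta\bar M(ts)-\bar M(t)\}\,ds+O(a^2).
\]
By \eqref{eq:Mrec}, the error $e_k=\sup_{b\le a}|M_k(b)-\bar M(kb)|$ satisfies $e_{k+1}\le(1+Ca)e_k+Ca^2$ and $e_0=0$. Hence $e_k\le Cka^2e^{Cka}$, and on bounded ranges of $t$ we have
\begin{equation}\label{eq:small}
M_k(a)-\bar M(t)=O(a),\qquad M_k(a)-N_k(a)=O(a).
\end{equation}

Next consider large $z$. By \eqref{eq:coords} and Proposition \ref{pr:poissonmgf},
\[
e^{-\gamma a}(N_{k+1}-N_k)=M(z_+)-M(z)=\delta M'+\tfrac12\delta^2\lambda^2M+O(\delta^2|\EE|/z).
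\]
The same proposition gives $e^\zeta\int_0^hyM(z-y)\,m_z(dy)=\nu M+O(|\EE|/z)$. Using \eqref{eq:coords}, \eqref{eq:zeqs} and Corollary \ref{cor:window}, we find
\begin{align*}
e^{-\gamma a}(P_k^\zeta N_k-N_k)&=\delta\int_0^{h_k(a)}\{e^\zeta e^{\gamma(as-a)}M(z-y)-M(z)\}\,m_z(dy)\\
&=\delta M'-2\gamma\nu\delta^2M+O(\delta az^{-1-r}|\EE|).
\end{align*}
The terms in $\delta^2M$ agree, by the definition of $\gamma$. Therefore
\begin{equation}\label{eq:residual}
(N_{k+1}-P_k^\zeta N_k)/\EE=O(\delta az^{-1-r}).
\end{equation}

The left sides in \eqref{eq:small} and \eqref{eq:residual} are analytic in $\zeta$ and vanish at $\zeta=0$. By the Schwarz lemma, each bound remains true with an extra factor $|\zeta|$. (If $0\notin J$, this factor is immaterial.) Furthermore, for small $\tau$ we have $\operatorname{Re}\lambda(\zeta)\le\lambda(\theta)-c\tau^2$ and $\operatorname{Re}\beta(\zeta)\le\beta(\theta)+C\tau^2$. So $|\EE(z;\zeta)|\le\EE(z;\theta)$ for large $z$. Since $|P_k^\zeta f|\le P_k^\theta|f|$, Corollary \ref{cor:propagate} applies to $D_k=|M_k-N_k|/|\zeta|$ for $\zeta\ne0$. The case $\zeta=0$ is trivial.
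\end{proof}

\begin{proposition}[Comparison of Variances]\label{pr:variance}
For every $0<r<1$ and all states with $z\ge1$,
\[
W_k(a)=w(z)-a/2+O(az^{-r}).
\]
\end{proposition}

\begin{proof}
This time put $N_k(a)=w(z)-a/2$. By \eqref{eq:small} and Cauchy's formula, the first two moments in the two problems differ by $O(a)$ for bounded $t$. Hence $W_k-N_k=O(a)$ there.

For large $z$, \eqref{eq:coords}, \eqref{eq:w} and Corollary \ref{cor:window} give
\begin{align*}
N_{k+1}-N_k&=\delta w'(z)+O(\delta^2/z),\\
P_k^0N_k-N_k&=\delta\int_0^h\{w(z-y)-w(z)+\delta y\}\,m_z(dy)+O(\delta az^{-1-r}).
\end{align*}
Since $\int_0^hy\,m_z(dy)=1+O(1/z)$, equation \eqref{eq:weq} yields
\[
N_{k+1}-P_k^0N_k=\delta\int_0^h\Delta^2\,m_z(dy)-\delta^2+O(\delta az^{-1-r}).
\]
The same expansion holds for $W_{k+1}-P_k^0W_k$. This follows from \eqref{eq:Wrec}, Corollary \ref{cor:window} and the relation $\int_0^h\Delta\,m_z(dy)=u'(z)=1+O(1/z)$. We conclude by applying Corollary \ref{cor:propagate} with $J=\{0\}$ to $D_k=|W_k-N_k|$.
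\end{proof}

In the initial state this is \eqref{eq:dvar}, and \eqref{eq:w} then gives \eqref{eq:var}.

\section{Decay of the Characteristic Functions}\label{se:decay}

Proposition \ref{pr:mgf} covers only small $\tau$, while a local limit theorem needs all $|\tau|\le\pi$. We show that over a short block of observations the policy can reach the same state with either one or two selections. This is a version of the familiar device of extracting a Bernoulli part from a lattice variable; see \cite{McD}.

\begin{lemma}[Gaussian Decay]\label{lm:decay}
For every compact real interval $J$ there are $c,C>0$ such that, in all states,
\[
|M_k(a;\theta+i\tau)|\le Ce^{-c\tau^2z}M_k(a;\theta)\qquad\text{for }\theta\in J,\ |\tau|\le\pi.
\]
The same inequality holds with $M(z;\cdot)$ in place of $M_k(a;\cdot)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and $\tau$. Let $\rho(x)\le1$ be the supremum of $|M_k(a;\theta+i\tau)|/M_k(a;\theta)$ over all states of size at least $x$. It suffices to prove that
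\begin{equation}\label{eq:contract}
\rho(x+9)\le(1-c\tau^2)\rho(x)\qquad\text{for large }x.
\end{equation}
Iteration then gives the first assertion. The second follows from \eqref{eq:small} by letting $k\to\infty$ with $ka$ fixed.

Start from a state $(k,a)$ of size $z\ge x+9$, and let $\ell=\lceil1/\delta\rceil$, which is less than $k$. Run the optimal policy until it has seen $\ell$ observations or made three selections, whichever comes first. The passage of time reduces the size by at most $\sqrt{2a}(\sqrt k-\sqrt{k-\ell})\le2\delta\ell\le3$, and each selection reduces it by at most $2$. So the size stays in $[z-9,z]$, and the room stays in $[a(1-9/z)^2,a]$. By Corollary \ref{cor:window}, at each step the acceptable observations form an interval that begins at the last selection and has length $(2+o(1))\delta$. In particular, this length lies in $[\delta,3\delta]$.

Consider the total room $v$ consumed in the block, for $\delta/2\le v\le\delta$. On the events that exactly one or exactly two selections are made, $v$ has sub-probability densities at least
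\[
\ell(1-3\delta)^\ell\qquad\text{and}\qquad\binom\ell2v(1-3\delta)^\ell,
\]
respectively. Both are at least $c_0/\delta$ for an absolute constant $c_0>0$. By the Markov property at the end of the block,
\[
M_k(a;\zeta)=(e^\zeta+e^{2\zeta})I(\zeta)+I_1(\zeta),\qquad
I(\zeta)=\frac{c_0}\delta\int_{\delta/2}^\delta M_{k-\ell}(a-v;\zeta)\,dv.
\]
Here $I_1(\zeta)$ is the integral of $e^{j\zeta}M_{k'}(a';\zeta)$ against a non-negative measure on triples $(j,k',a')$. This measure does not depend on $\zeta$, and it charges only states of size at least $x$. It follows that
\[
|M_k(a;\theta+i\tau)|\le\rho(x)\Big\{M_k(a;\theta)-\big(e^\theta+e^{2\theta}-|e^\theta+e^{2\theta+i\tau}|\big)I(\theta)\Big\}.
\]
The factor in parentheses is at least $c\tau^2$. By Propositions \ref{pr:poissonmgf} and \ref{pr:mgf}, the ratio $M_k(a;\theta)/\EE(z;\theta)$ lies between two positive constants in all states of large size. Hence $I(\theta)\ge cM_k(a;\theta)$, and \eqref{eq:contract} follows.
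\end{proof}

\section{The Limit Theorems}\label{se:limit}

From now on $z=\sqrt{2n}$ and $\tau_n=z^{-1/2}\log z$. For $\tau_n\le|\tau|\le\pi$, the factor $e^{-c\tau^2z}$ in Lemma \ref{lm:decay} is smaller than every power of $1/z$. This range is therefore negligible in all of the integrals below, as are the corresponding Gaussian tails.

\subsection*{\sc Precise Large Deviations}

In the setting of Theorem \ref{thm:LD}, $\theta$ stays in a compact interval $J$, and
\[
\P(L_n=j)=\frac{e^{-j\theta}}{2\pi}\int_{-\pi}^\pi M_n(1;\theta+i\tau)e^{-ij\tau}\,d\tau.
\]
Fix an $r$ allowed by Proposition \ref{pr:mgf}. Since $z\lambda'(\theta)=j$, Propositions \ref{pr:poissonmgf} and \ref{pr:mgf} give, for $|\tau|\le\tau_n$,
\[
\frac{M_n(1;\theta+i\tau)e^{-ij\tau}}{\EE(z;\theta)}
=A(\theta)e^{\gamma(\theta)}e^{-z\lambda''(\theta)\tau^2/2}\{1+O(z^{-1/2}\log^3z)\}+O(z^{-r}).
\]
Integration gives \eqref{eq:LD} with relative error $O(z^{-1/2}\log^3z+z^{-r}\log z)$, which proves Theorem \ref{thm:LD}. The same calculation with $M(z;\cdot)$ proves the last assertion of Theorem \ref{thm:depois}.

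\subsection*{\sc The Edgeworth Expansions}

Put $\chi_n(\tau)=\E[e^{i\tau(L_n-\mu_n)}]$ and $\widetilde\chi_n(\tau)=\E[e^{i\tau(\Lt_n-\mu_n)}]$. Proposition \ref{pr:mgf} with $J=\{0\}$ and $r=3/4$ gives
\begin{equation}\label{eq:chi}
\chi_n(\tau)=e^{\gamma(i\tau)}\widetilde\chi_n(\tau)+O(|\tau|z^{-3/4})\qquad\text{for }|\tau|\le\tau_n.
\end{equation}
In a fixed disc about zero, $\log M(z;\zeta)=z\lambda(\zeta)+O(\log z)$. Its first two derivatives at zero are $u(z)=\mu_n+O(z^{-3/4})$ and $w(z)=\sigma_n^2+\frac12+O(z^{-3/4})$, by \eqref{eq:dmean} and \eqref{eq:dvar}. By Cauchy's formula and \eqref{eq:taylor}, its third derivative at zero is $z/12+O(\log z)=\sigma_n^2/4+O(\log z)$, and its fourth derivative is $O(z)$ in a smaller disc. Since $\gamma(i\tau)=\tau^2/4+O(|\tau|^3)$, we obtain
\begin{equation}\label{eq:logchi}
e^{\gamma(i\tau)}\widetilde\chi_n(\tau)=\exp\Big\{-\frac{\sigma_n^2\tau^2}2+\frac{\sigma_n^2(i\tau)^3}{24}
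+O\big(|\tau|z^{-3/4}+|\tau|^3\log z+z\tau^4\big)\Big\}.
\end{equation}

Define $f_n$ by $f_n(\sigma_nx)=\sigma_n^{-1}\varphi(x)\{1+(x^3-3x)/(24\sigma_n)\}$. Its Fourier transform is
\[
\hat f_n(\tau)=e^{-\sigma_n^2\tau^2/2}\{1+\sigma_n^2(i\tau)^3/24\}.
\]
For $|\tau|\le\tau_n$, all terms after the first in the exponent of \eqref{eq:logchi} are $o(1)$. So \eqref{eq:chi} and \eqref{eq:logchi} imply
\[
|\chi_n(\tau)-\hat f_n(\tau)|\le Ce^{-\sigma_n^2\tau^2/2}\big(|\tau|^3\log z+z\tau^4+z^2\tau^6\big)+C|\tau|z^{-3/4}.
\]
Since $\sigma_n^2\sim z/3$, it follows that
\begin{equation}\label{eq:L1}
\int_{-\pi}^\pi|\chi_n-\hat f_n|\,d\tau=O(z^{-3/2}),\qquad
\int_{-\pi}^\pi\frac{|\chi_n-\hat f_n|}{|\tau|}\,d\tau=O(z^{-1}).
\end{equation}
The first bound and Fourier inversion give \eqref{eq:local}.

To prove \eqref{eq:global}, put $b_j=j+\frac12-\mu_n$. Summation of the inversion formula gives, for integers $l<j$,
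\[
\P(l<L_n\le j)=\frac1{2\pi}\int_{-\pi}^\pi\chi_n(\tau)\,\frac{e^{-i\tau b_l}-e^{-i\tau b_j}}{2i\sin(\tau/2)}\,d\tau.
\]
By \eqref{eq:L1}, replacing $\chi_n$ with $\hat f_n$ costs $O(1/z)$. Replacing $2\sin(\tau/2)$ with $\tau$ then costs $O(\int|\tau\hat f_n(\tau)|\,d\tau)=O(1/z)$. After extending the integral to $\R$, we have
\[
\P(l<L_n\le j)=\int_{b_l}^{b_j}f_n(x)\,dx+O(1/z),
\]
uniformly in $l$ and $j$. Letting $l\to-\infty$ gives \eqref{eq:global} and completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $\langle\cdot\rangle$ denote the fractional part. By \eqref{eq:global} and Taylor's formula, uniformly in real $x$,
\[
\P(L_n\le\mu_n+\sigma_nx)-\Phi(x)=\frac{\varphi(x)}{\sigma_n}\Big\{\frac12-\langle\mu_n+\sigma_nx\rangle+\frac{1-x^2}{24}\Big\}+O(1/z).
\]
The function $\varphi(x)\{\frac12+|1-x^2|/24\}$ is largest at $x=0$, and the fractional part vanishes at a point within $1/\sigma_n$ of zero. So the second distance in the corollary is asymptotic to $13\varphi(0)/(24\sigma_n)$.

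For the first distance, write $z+x\sqrt{z/3}=\mu_n+\sigma_nx'$. By \eqref{eq:mean} and \eqref{eq:var},
\[
x'=x\{1+O(z^{-1}\log z)\}+\frac{\log n}{12\sigma_n}+O(1/\sigma_n).
\]
The distance is therefore $\varphi(0)(\log n)/(12\sigma_n)+O(1/\sigma_n)$. In both cases we finish by using $\sigma_n\sim3^{-1/2}(2n)^{1/4}$.
\end{proof}

\subsection*{\sc The Total Variation Distance}

Only \eqref{eq:TV} remains. We have $1-e^{-\gamma(i\tau)}=\tau^2/4+O(|\tau|^3)$. Hence \eqref{eq:chi} and \eqref{eq:logchi} give, for $|\tau|\le\tau_n$,
\[
\chi_n(\tau)-\widetilde\chi_n(\tau)=e^{-\sigma_n^2\tau^2/2}\{\tau^2/4+O(|\tau|^3+z|\tau|^5)\}+O(|\tau|z^{-3/4}).
\]
By inversion, uniformly in $j$,
\[
\P(L_n=j)-\P(\Lt_n=j)=\frac{(1-x_j^2)\varphi(x_j)}{4\sigma_n^3}+O(z^{-7/4}\log^2z).
\]
The errors with $|x_j|\le\log z$ sum to $o(1/z)$. For the other $j$, apply Propositions \ref{pr:poissonmgf} and \ref{pr:mgf} at $\theta=\pm2/\sigma_n$. They show that $\E[e^{\theta(L_n-\mu_n)}]$ and $\E[e^{\theta(\Lt_n-\mu_n)}]$ are bounded, so both laws give mass $O(z^{-2})$ to $\{j:|x_j|>\log z\}$. A Riemann sum approximation now shows that the left side of \eqref{eq:TV} is asymptotic to
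\[
\frac1{8\sigma_n^2}\int_{-\infty}^\infty|1-x^2|\varphi(x)\,dx=\frac{\varphi(1)}{2\sigma_n^2}\sim\frac3{4\sqrt{\pi en}}.
\]
This completes the proof of Theorem \ref{thm:depois}.

\section{Concluding Observations}

The mismatch between the optimal policies for fixed and Poisson horizons was identified in \cite{ANS} as the obstacle to de-Poissonization. Corollary \ref{cor:window} measures this mismatch, and Proposition \ref{pr:mgf} shows that, to leading order, the whole difference between the two problems is the factor $e^{\gamma(\theta)}$ in the generating function. In the Gaussian range this factor lowers the variance by $\frac12$. For $j\sim x\sqrt{2n}$ with $x>0$ and $x\ne1$, it makes the ratio $\P(L_n=j)/\P(\Lt_n=j)$ converge to an explicit limit that is smaller than one.

Some questions remain. The constants $c^*,c_1,c_2,c_3$ and the function $A$ are defined through limits of solutions of the one-dimensional equations \eqref{eq:ubar}--\eqref{eq:q}, and we have no closed forms for them. Theorem \ref{thm:LD} does not cover $j/\sqrt n\to0$ or $j/\sqrt n\to\infty$; since $\gamma(\theta)\to-\infty$ in both limits, the two problems may separate there. Finally, we have not treated online selection from a random permutation, which was raised at the end of \cite{ANS} and which is governed by a different recursion.

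\end{document}
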